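\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RZ}{\mathbb R \mathcal Z}

\title[A Ramsey obstruction and Buchstaber invariants]{A Ramsey obstruction and a short proof of the polytopal separation of Buchstaber invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Buchstaber number, polytopal sphere, toric lifting problem, Ramsey's theorem, cyclic polytope, stellar subdivision}
\subjclass[2020]{Primary 57S12; Secondary 52B05, 05D10}

\begin{document}

\begin{abstract}
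    Choi and Jang proved that a polytopal sphere can have a mod $2$ characteristic map without having a mod $3$ characteristic map.
    We give a short proof of their theorem, based on one application of Ramsey's theorem and one $6\times6$ matrix.
    The same argument works for every odd prime, and shows that the two Buchstaber numbers of a polytopal sphere can be arbitrarily far apart.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a pure simplicial complex of dimension $n-1$ with $m$ vertices.
We write $[m]=\{1,\ldots,m\}$ and $\Z_p=\Z/p\Z$.
For a prime $p$, a labeling of the vertices of $K$ by vectors of $\Z_p^n$ is a \emph{mod~$p$ characteristic map} if the labels on each facet form a basis.
Using the lattice $\Z^n$ instead gives the notion of an \emph{integral characteristic map}.
We call $K$ a \emph{polytopal sphere} if it is the boundary complex of a simplicial polytope.
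In that case, integral and mod~$2$ characteristic maps describe the quasitoric manifolds and the small covers, respectively, over the polar simple polytope~\cite{DJ}.

The torus $T^m$ acts on the moment-angle complex $\cZ_K$, and $\Z_2^m$ acts on its real analogue $\RZ_K$.
The maximal dimension of a freely acting subtorus is the \emph{Buchstaber number} $s(K)$, and the maximal rank of a freely acting subgroup of $\Z_2^m$ is the \emph{real Buchstaber number} $s_\R(K)$.
One has $s(K)\le s_\R(K)\le m-n$ and
\begin{equation}\label{eq:extreme}
\begin{aligned}
    s(K)=m-n &\iff K\text{ has an integral characteristic map},\\
    s_\R(K)=m-n &\iff K\text{ has a mod }2\text{ characteristic map};
\end{aligned}
\end{equation}
see~\cite{FM,Erokhovets,BP}.

Two questions compare the integral and the mod~$2$ settings.
L\"u's \emph{toric lifting problem}, recorded in~\cite{CP}, asks whether mod~$2$ characteristic maps on PL spheres always lift to integral ones; see~\cite{CGJL} for some cases where they do.
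Ayzenberg~\cite{Ayzenberg} and Erokhovets~\cite{Erokhovets} asked whether the two Buchstaber numbers agree on polytopal spheres.
It was known that they differ on the complex of linearly independent subsets of $\Z_2^4$~\cite{Ayzenberg}, and that this complex has no mod~$3$ characteristic map~\cite{BVV}, but it is not a sphere.
Choi and Jang settled both questions with the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{CJ}}]\label{thm:main}
    Some polytopal sphere $K$ has a mod~$2$ characteristic map and has no mod~$3$ characteristic map.
    For this sphere,
    $$
        s(K)<s_\R(K).
    $$
\end{theorem}

Since $K$ then has no integral characteristic map, polarity gives the following.

\begin{corollary}[{\cite[Corollary~1.2]{CJ}}]
    Some simple polytope is the orbit space of a small cover but not of any quasitoric manifold.
\end{corollary}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}.
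We keep the outline of~\cite{CJ}: label the vertices of a cyclic polytope by binary vectors, and subdivide it without touching a family of facets that cannot be labeled mod~$3$.
In~\cite{CJ}, the obstruction comes from a coordinate analysis of two families of fifteen vectors in $\Z_3^4$, ending with the Fano matroid.
It is carried to the polytope by a pigeonhole argument on repeated blocks and by matroid duality.
We replace all of these steps by Lemma~\ref{lem:ramsey}, which applies directly to the facets of a cyclic polytope.
The subdivision lemma also gets a short proof, with no integer lifts or determinant estimates.
The price is size: our dimension is given by a hypergraph Ramsey number, whose standard upper bounds far exceed the dimension in~\cite{CJ}.

Barali\'c and \v{S}krekovski~\cite{BS} also subdivide cyclic polytopes, labeled by all the points of a finite projective space.
By counting colors, they obtain polytopal spheres with a mod~$p$ but no mod~$r$ characteristic map for primes $p>r$.
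That count does not apply to the pair $(p,r)=(2,3)$ needed here.

\section{A Ramsey obstruction}\label{sec:obstruction}
We use Ramsey's theorem~\cite{Ramsey} in the following form.
Given positive integers $r\le N$ and a finite set of colors, there is an integer $k$ such that, for every coloring of the $r$-element subsets of $[k]$, some $N$-element subset of $[k]$ has all its $r$-element subsets of the same color.

Let $e_1,\ldots,e_k$ denote the standard basis of $\Z_2^k$.

\begin{lemma}\label{lem:ramsey}
    For every finite vector space $W$ over $\Z_3$, there is an integer $k\ge6$ with the following property.
    For any maps $f_1,\ldots,f_k\colon\Z_2^k\setminus\{0\}\to W$, there are a six-element set $S\subset[k]$ and vectors $x_1,\ldots,x_6\in\Z_2^k$ such that:
    \begin{enumerate}
        \item The vectors $x_1,\ldots,x_6$ and $e_i$ $(i\notin S)$ form a basis of $\Z_2^k$.
        \item $f_i(x_1)+\cdots+f_i(x_6)=0$ for every $i\in S$.
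    \end{enumerate}
\end{lemma}
\begin{proof}
    Every row of the matrix
    $$
        A=(a_{lj})=
        \left(\begin{array}{cccc|cc}
            0&1&1&1&0&0\\
            1&0&1&1&0&0\\
            1&1&0&1&0&0\\
            1&1&1&0&0&0\\ \hline
            1&1&0&0&1&0\\
            1&1&0&0&0&1
        \end{array}\right)
    $$
    has three ones and three zeros.
    Its determinant is $-3$, so it is invertible over $\Z_2$.

    Take $k$ from Ramsey's theorem with $r=12$, $N=18$, and color set $W^{12}$.
    For $Z=\{z_1<\cdots<z_{12}\}\subset[k]$, put
    $$
        x_Z=e_{z_1}+e_{z_3}+\cdots+e_{z_{11}},
    $$
    and give $Z$ the color $(f_{z_1}(x_Z),f_{z_2}(x_Z),\ldots,f_{z_{12}}(x_Z))$.
    We obtain eighteen indices
    $$
        p_1<q_1<r_1<p_2<q_2<r_2<\cdots<p_6<q_6<r_6
    $$
    whose twelve-element subsets all have one color, say $(\alpha_1,\beta_1,\ldots,\alpha_6,\beta_6)$.

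    Put $S=\{q_1,\ldots,q_6\}$.
    For $j\in[6]$, form $Z_j$ by taking, for each $l\in[6]$, the pair $\{q_l,r_l\}$ if $a_{lj}=1$ and the pair $\{p_l,q_l\}$ if $a_{lj}=0$.
    With $x_j=x_{Z_j}$, we have
    \[
    \begin{array}{c|c|c|c}
        a_{lj} & \text{position of $q_l$ in $Z_j$} & \text{coordinate $q_l$ of $x_j$} & f_{q_l}(x_j)\\ \hline
        1 & 2l-1 & 1 & \alpha_l\\
        0 & 2l & 0 & \beta_l
    \end{array}
    \]
    By the third column, the restrictions of $x_1,\ldots,x_6$ to the coordinates in $S$ are the columns of $A$, which gives~(1).
    By the fourth column,
    $$
        f_{q_l}(x_1)+\cdots+f_{q_l}(x_6)=3\alpha_l+3\beta_l=0,
    $$
    which gives~(2).
\end{proof}

\begin{remark}
    The choice of the sets $Z_j$ adapts a device from the standard proof of the induced Ramsey theorem for bipartite graphs; see~\cite[Section~9.3]{Diestel}.
    The upper left block of $A$ is the familiar $0/1$ matrix with odd determinant other than $\pm1$.
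\end{remark}

The next lemma repairs a binary labeling while preserving its independent facets.
The statement is the polytopal case of~\cite[Lemma~2.5]{CJ}, and a version over any field is proved in~\cite{BS} by a double induction.
As in those papers, we subdivide at minimal dependent faces.
The simplification is to put one vector at a time into the span of every facet.

\begin{lemma}\label{lem:subdivision}
    Let $L$ be a polytopal $(n-1)$-sphere with vertices labeled by nonzero vectors of $\Z_2^n$.
    Then the labeling extends to a mod~$2$ characteristic map on a polytopal $(n-1)$-sphere $K$ that retains every facet of $L$ whose labels form a basis.
\end{lemma}
\begin{proof}
    Write $\langle F\rangle$ for the span of the labels on a facet $F$.
    Fix a nonzero $w\in\Z_2^n$, and suppose that $w\notin\langle F\rangle$ for some facet $F$.
    Then the $n$ labels on $F$, listed with repetitions, are dependent.
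    Choose a minimal subset $\tau\subseteq F$ with dependent labels.
    No label is zero, so $|\tau|\ge2$.

    Perform the stellar subdivision at $\tau$, and label the new vertex $v$ by $w$.
    This keeps all old vertices and all facets not containing $\tau$, and replaces each facet $G\supseteq\tau$ by the facets $G_i=(G\setminus\{i\})\cup\{v\}$ with $i\in\tau$.
    A stellar subdivision of a polytopal sphere is again polytopal~\cite{ES}.
    By minimality, the label of each $i\in\tau$ lies in the span of the labels on $\tau\setminus\{i\}$.
    Hence
    \begin{equation}\label{eq:span}
        \langle G_i\rangle=\langle G\rangle+\Z_2w.
    \end{equation}
    Thus $F$ disappears, and $w$ lies in the span of each new facet.
    The number of facets whose span misses $w$ has dropped, so after finitely many steps there are none.

    Do this for each vector $w$ of a basis of $\Z_2^n$ in turn.
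    By~\eqref{eq:span}, a vector that lies in the span of every facet continues to do so.
    At the end, the $n$ labels on every facet span $\Z_2^n$, and so form a basis.
    A facet with independent labels never contains $\tau$, so it survives every step.
\end{proof}

\section{The sphere}\label{sec:sphere}
Let $k$ be given by Lemma~\ref{lem:ramsey} for $W=\Z_3^2$, and put $n=2k$ and $E=\Z_2^k\setminus\{0\}$.
Let $L$ be the boundary complex of the cyclic polytope spanned by the points
$$
    (t,t^2,\ldots,t^n)\in\R^n,\qquad t=1,\ldots,2|E|.
$$
It is a polytopal $(n-1)$-sphere with these points as vertices~\cite[Theorem~0.7]{Ziegler}.
Number the elements of $E$.
If $x$ is the $j$th element, denote by $u_x$ and $v_x$ the vertices with $t=2j-1$ and $t=2j$.

For every $k$-element set $B\subset E$, the set
$$
    F_B=\{u_x,v_x : x\in B\}
$$
is a facet of $L$.
This is the simplest case of Gale's evenness criterion.
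Indeed, the product of $(t-2j+1)(t-2j)$ over the $k$ corresponding values of $j$ has degree $n$, is nonnegative at all integers, and vanishes exactly at the parameters of $F_B$.
Its coefficients therefore define a supporting hyperplane containing exactly these $n$ vertices.

\begin{proposition}\label{prop:sphere}
    There is a polytopal $(n-1)$-sphere $K$ that has a mod~$2$ characteristic map and contains $F_B$ as a facet for every basis $B$ of $\Z_2^k$.
\end{proposition}
\begin{proof}
    Label $u_x$ by $(x,0)$ and $v_x$ by $(0,x)$ in $\Z_2^k\oplus\Z_2^k=\Z_2^n$.
    If $B$ is a basis of $\Z_2^k$, the labels on $F_B$ form a basis of $\Z_2^n$.
    Now apply Lemma~\ref{lem:subdivision} to $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Take $K$ as in Proposition~\ref{prop:sphere}, and assume that $\mu$ is a mod~$3$ characteristic map on $K$.
    Since $F_{\{e_1,\ldots,e_k\}}$ is a facet, the vectors $\mu(u_{e_i}),\mu(v_{e_i})$ with $i\in[k]$ form a basis of $\Z_3^n$.
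    For $x\in E$, expand $\mu(u_x)$ in this basis, and let $f_i(x)\in\Z_3^2$ be the pair of coefficients of $\mu(u_{e_i})$ and $\mu(v_{e_i})$.

    Lemma~\ref{lem:ramsey} provides $S$ and $x_1,\ldots,x_6$.
    By~(1), the set
    $$
        B=\{x_1,\ldots,x_6\}\cup\{e_i : i\notin S\}
    $$
    is a basis of $\Z_2^k$, so $F_B$ is a facet of $K$.
    By~(2),
    \begin{equation}\label{eq:dependence}
        \mu(u_{x_1})+\cdots+\mu(u_{x_6})\in\operatorname{span}_{\Z_3}\{\mu(u_{e_i}),\mu(v_{e_i}) : i\notin S\}.
    \end{equation}
    The vertices in~\eqref{eq:dependence} are distinct vertices of $F_B$.
    Hence the values of $\mu$ on this facet are dependent, a contradiction.

    So $K$ has a mod~$2$ characteristic map and no mod~$3$ characteristic map.
    Reduction modulo~$3$ rules out an integral one as well.
    If $m$ is the number of vertices of $K$, then~\eqref{eq:extreme} yields $s(K)<m-n=s_\R(K)$.
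\end{proof}

We close with two extensions, which require only a change of parameters.

\begin{remark}
    Theorem~\ref{thm:main} holds with any odd prime $p$ in place of $3$.
    The indicator vectors of the $p$-element subsets of $[2p]$ span $\Z_2^{2p}$, since they have odd weight and their differences include all vectors of weight two.
    Take $2p$ independent ones as the rows of $A$.
    The proof of Lemma~\ref{lem:ramsey} then works over $\Z_p$, with $6,12,18$ replaced by $2p,4p,6p$, because $p\alpha_l+p\beta_l=0$.
    The rest of the argument is the same.
\end{remark}

\begin{remark}
    The difference $s_\R(K)-s(K)$ is unbounded on polytopal spheres.
    Given $c\ge0$, construct $K$ using the integer $k$ for $W=\Z_3^{2+c}$.
    Suppose that a subtorus $H\subset T^m$ of dimension $m-n-c$ acts freely on $\cZ_K$.
    Then the coordinate subtorus of each facet embeds in $T^m/H\cong T^{n+c}$.
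    Passing to lattices and reducing modulo~$3$ gives a labeling $\mu$ by vectors of $\Z_3^{n+c}$ that is independent on each facet.
    Complete the vectors $\mu(u_{e_i}),\mu(v_{e_i})$ to a basis, and append the $c$ additional coefficients of $\mu(u_x)$ to every $f_i(x)$.
    Lemma~\ref{lem:ramsey} again gives~\eqref{eq:dependence}, a contradiction.
    Thus $s(K)<m-n-c$, whereas $s_\R(K)=m-n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ayzenberg}
A.~Ayzenberg, \emph{Buchstaber numbers and classical invariants of simplicial complexes}, preprint (2014), arXiv:1402.3663.

\bibitem{BS}
Dj.~Barali\'c and R.~\v{S}krekovski, \emph{Upper bound $2^n-1$ for chromatic number of orbit polytope of a small cover is attained for every $n\ge4$}, preprint (2026), arXiv:2611.31219.

\bibitem{BVV}
Dj.~Barali\'c, A.~Vavpeti\v{c}, and A.~Vu\v{c}i\'c, \emph{Mod $p$ Buchstaber invariant}, arXiv:2312.03010.

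\bibitem{BP}
V.~M. Buchstaber and T.~E. Panov, \emph{Toric topology}, Math. Surveys Monogr., vol.~204, Amer. Math. Soc., Providence, RI, 2015.

\bibitem{CGJL}
S.~Choi, Y.~Guan, H.~Jang, and Z.~L\"u, \emph{On the toric lifting properties for simplicial $3$-spheres}, preprint (2026), arXiv:2607.18706.

\bibitem{CJ}
S.~Choi and H.~Jang, \emph{A finite-geometric obstruction and a polytopal separation of Buchstaber invariants}, preprint (2026), arXiv:2610.07631.

\bibitem{CP}
S.~Choi and H.~Park, \emph{Wedge operations and torus symmetries}, Tohoku Math. J. (2) \textbf{68} (2016), 91--138.

\bibitem{DJ}
M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{Diestel}
R.~Diestel, \emph{Graph theory}, 5th ed., Grad. Texts in Math., vol.~173, Springer, Berlin, 2017.

\bibitem{Erokhovets}
N.~Yu. Erokhovets, \emph{Buchstaber invariant theory of simplicial complexes and convex polytopes}, Proc. Steklov Inst. Math. \textbf{286} (2014), 128--187.

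\bibitem{ES}
G.~Ewald and G.~C. Shephard, \emph{Stellar subdivisions of boundary complexes of convex polytopes}, Math. Ann. \textbf{210} (1974), 7--16.

\bibitem{FM}
Y.~Fukukawa and M.~Masuda, \emph{Buchstaber invariants of skeleta of a simplex}, Osaka J. Math. \textbf{48} (2011), 549--582.

\bibitem{Ramsey}
F.~P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{Ziegler}
G.~M. Ziegler, \emph{Lectures on polytopes}, Grad. Texts in Math., vol.~152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
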